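\documentclass{siamltex}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rank}}

\title{The weak Eshelby conjecture for generic piezoelectric media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ellipsoidal inclusion in an infinite piezoelectric solid responds to every
uniform eigenstrain and electric eigenfield with a uniform strain and a uniform
electric field. The weak Eshelby conjecture asserts that no other bounded
connected shape does so. We prove it in three dimensions for every elasticity
tensor, every permittivity, and all piezoelectric tensors outside a proper
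algebraic set. We also prove it for generic constants in seventeen of the twenty
piezoelectric crystal classes, and for all constants in the class of poled
ceramics. The inclusion is not assumed to be smooth, convex or star-shaped. The
main step is an energy identity that forces the Fourier transform of the
inclusion to satisfy Bessel's equation on every ray. The exceptional constants
and the other three crystal classes are left open.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{THE WEAK ESHELBY CONJECTURE}{UNIFORM FIELDS IN PIEZOELECTRIC INCLUSIONS}

\section{Introduction}

\subsection{Background of the question}

Eshelby \cite{Eshelby57} found that a uniform transformation strain of an
ellipsoidal region in an elastic solid produces a uniform strain in that region.
He later suggested that the ellipsoid is the only shape with this property
\cite{Eshelby61}. In the \emph{weak} form of his conjecture uniformity is assumed
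for all loads, and in the \emph{strong} form for a single one.

For isotropic elastic solids the weak form was proved by Kang and Milton
\cite{KangMilton} and by Liu \cite{Liu}. The strong form is still open in three
dimensions; see \cite{Ammari}, and \cite{Mortazavi} for its present state. Yuan,
Huang and Wang \cite{YHW} proved the weak form for families of transversely
isotropic, cubic, orthotropic and monoclinic elastic media. The standard route to
the weak form is to show that the Newtonian potential of the inclusion is
quadratic inside it, and then to use the theorem of Dive \cite{Dive} and
Nikliborc \cite{Nikliborc}. This route needs a scalar second-order equation
hidden in the system. A general anisotropic system contains no such equation and
obeys no maximum principle.

Ellipsoids keep the uniformity property in piezoelectric solids of arbitrary
anisotropy \cite{Wang,Benveniste,DunnTaya}, and the usual mean-field models of
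piezoelectric composites rest on this fact. Our subject is the converse
statement. We know of no earlier proof of it for a generic piezoelectric medium
in three dimensions.

\subsection{Formulation of the problem}\label{setup}

A medium is a triple $(C,e,\kappa)$ of constant real tensors. The elasticity
tensor $C$ has the usual symmetries and is positive definite on symmetric
matrices. The permittivity $\kappa$ is symmetric and positive definite, and the
piezoelectric tensor satisfies $e_{kij}=e_{kji}$. The constitutive law
$(\sigma,\mathsf D)=\cL(\varepsilon,E)$ is
\[
\sigma_{ij}=C_{ijkl}\varepsilon_{kl}-e_{kij}E_k,\qquad
\mathsf D_k=e_{kij}\varepsilon_{ij}+\kappa_{kl}E_l,
\]
with summation over repeated indices. The map $\cL$ is invertible, because
\begin{equation}\label{coercive}
\sigma:\varepsilon+\mathsf D\cdot E=C\varepsilon:\varepsilon+\kappa E\cdot E.
\end{equation}

Throughout, the inclusion $\Omega\subset\R^3$ is a non-empty bounded connected
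open set, and $\chi$ is its indicator function. Given a constant eigenstrain
$\varepsilon^*$ and a constant eigenfield $E^*$, we put
$(\sigma^*,\mathsf D^*)=\cL(\varepsilon^*,E^*)$. The displacement $u$ and the
electric potential $\varphi$ solve
\begin{equation}\label{problem}
\operatorname{div}(\sigma-\chi\sigma^*)=0,\qquad
\operatorname{div}(\mathsf D-\chi\mathsf D^*)=0,\qquad
(\sigma,\mathsf D)=\cL\bigl(\varepsilon(u),-\nabla\varphi\bigr)
\end{equation}
in $\R^3$, where $\varepsilon(u)$ is the symmetric gradient and
$\nabla u,\nabla\varphi\in L^2(\R^3)$. The solution is unique up to constants.

We say that $\Omega$ has the \emph{uniformity property} if $\varepsilon(u)$ and
$\nabla\varphi$ are constant in $\Omega$ for every choice of
$(\varepsilon^*,E^*)$. We say that the \emph{weak Eshelby conjecture holds} for a
medium if every inclusion with this property is an ellipsoid. Since
(\ref{problem}) does not see null sets, ``is an ellipsoid'' always means
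``differs from a solid ellipsoid by a set of measure zero''. If $\Omega$ is the
interior of its closure, it is then exactly an open ellipsoid.

\subsection{Plan of the argument}

The uniformity property says that certain Fourier multipliers of degree zero map
$\chi$ to functions that are constant in $\Omega$. In Section \ref{sec:rigidity}
we show that $\Omega$ is an ellipsoid as soon as these multipliers include all
quartic multiples of one non-negative symbol of degree $-4$. For this we apply to
$\chi$ a second-order operator that annihilates the indicator function of the
unit ball, and prove that the resulting distribution has zero energy.

In Section \ref{sec:main} we look for such a symbol. The obstruction lies in the
complex wave vectors at which the $4\times4$ symbol of (\ref{problem}) has rank
at most two. We show that generic media have no such vectors, and that the two
forced by a fourfold axis do no harm. Section \ref{sec:inhom} treats an inclusion
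made of a different material. The appendices contain an algebraic statement and,
for completeness, a proof of the Dive--Nikliborc theorem for rough sets.

Several ingredients are borrowed. The radial equation for the Fourier transform
of a ball is classical. Comparison of an inclusion with the ellipsoid defined by
its second moments is also used by Mortazavi \cite{Mortazavi}, in the isotropic
problem. The algebra belongs to the standard theory of determinantal curves and
ideals of minors; see \cite{Beauville,Jozefiak}.

\section{A characterisation of ellipsoids}\label{sec:rigidity}

We write $\widehat g(\xi)=\int\exp(-\ii x\cdot\xi)g(x)\dd x$, and denote by
$n[g]$ the inverse Fourier transform of $n\widehat g$. The space of complex forms
of degree $d$ in $\xi=(\xi_1,\xi_2,\xi_3)$ is denoted by $R_d$.

Suppose that $n$ is homogeneous of degree $-1$ and bounded on the unit sphere.
Then $n[\chi]\in H^1(\R^3)$, since $\widehat\chi\in L^2\cap L^\infty$ and
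$|\xi|^{-2}$ is locally integrable. The operator $\cD:=x\cdot\nabla$ acts on
Fourier transforms as $-(\xi\cdot\nabla+3)$. Euler's identity
$\xi\cdot\nabla n=-n$ holds in the sense of distributions, and so
\begin{equation}\label{commute}
n[\cD g]=(\cD-1)\,n[g]
\end{equation}
for every compactly supported distribution $g$.

\begin{theorem}\label{rigidity}
Let $m$ be an even real function on $\R^3\setminus\{0\}$ that is continuous,
homogeneous of degree $-4$ and positive almost everywhere. If $(pm)[\chi]$ is
constant in $\Omega$ for every $p\in R_4$, then $\Omega$ is an ellipsoid.
\end{theorem}

\begin{proof}
An affine change of variables $x=Bx'+x_0$ preserves the hypothesis, with $m$
replaced by $m(B^{-\top}\cdot)$. We may therefore assume that $\Omega$ has the
normalised moments of the unit ball:
\begin{equation}\label{moments}
\int_\Omega x_i\dd x=0,\qquad
\int_\Omega x_ix_j\dd x=\frac{|\Omega|}{5}\,\delta_{ij}.
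\end{equation}
We introduce
\[
T:=\cD(\cD+3)-\Delta,\qquad \tau:=T\chi.
\]
The formal adjoint of $\cD$ is $-(\cD+3)$, so $T$ is formally self-adjoint. The
distribution $\tau$ has compact support and belongs to $H^{-2}(\R^3)$. By density
of smooth functions,
\begin{equation}\label{pairing}
\langle\tau,g\rangle=\int_\Omega Tg\dd x\qquad\forall g\in H^2_{\rm loc}(\R^3).
\end{equation}
We have $T1=0$, $Tx_i=4x_i$ and $T(x_ix_j)=10x_ix_j-2\delta_{ij}$. Hence
(\ref{moments}) gives
\begin{equation}\label{annihilate}
\int_\Omega Tq\dd x=0\qquad\text{for every polynomial $q$ of degree at most two.}
\end{equation}
In particular $\widehat\tau(\xi)=O(|\xi|^3)$ at the origin. Thus $m\widehat\tau$
is square integrable there, and $Y:=m[\tau]$ is a real function in $H^2(\R^3)$.

We claim that the third derivatives of $Y$ vanish in $\Omega$. Fix a multi-index
$\alpha$ with $|\alpha|=3$, and put $n(\xi)=(\ii\xi)^\alpha m(\xi)$ and
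$v=n[\chi]$. By hypothesis $\nabla v$ is constant in $\Omega$, so $v$ is affine
on this connected set. Since $n$ is odd and $|\widehat\chi|^2$ is even,
\[
\int_\Omega v\dd x=(2\pi)^{-3}\int_{\R^3}n|\widehat\chi|^2\dd\xi=0.
\]
By (\ref{moments}), the affine function $v|_\Omega$ has no constant term. Hence
$(\cD-1)v=0$ and $\Delta v=0$ in $\Omega$. Applying (\ref{commute}) twice, we
find
\[
\partial^\alpha Y=n[T\chi]=(\cD+2)(\cD-1)v-\Delta v=0\qquad\text{in }\Omega,
\]
as claimed.

It follows that $Y$ agrees in $\Omega$ with a polynomial of degree at most two.
Plancherel's identity, (\ref{pairing}) and (\ref{annihilate}) now yield
\[
(2\pi)^{-3}\int_{\R^3}m|\widehat\tau|^2\dd\xi=\langle\tau,Y\rangle
=\int_\Omega TY\dd x=0.
\]
As $m>0$ almost everywhere, $T\chi=0$.

For a unit vector $\theta$ put $y(t)=\widehat\chi(t\theta)$. The Fourier
transform of the equation $T\chi=0$ reads
\[
t^2y''+4ty'+t^2y=0.
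\]
The function $y=\sum_k y_kt^k$ is entire, and the equation gives $y_1=0$ and
$k(k+3)y_k=-y_{k-2}$. So $y$ is determined by $y_0=|\Omega|$, and
\[
\widehat\chi(\xi)=3|\Omega|\,\frac{\sin|\xi|-|\xi|\cos|\xi|}{|\xi|^3}.
\]
This is a multiple of the Fourier transform of the indicator function of the unit
ball. Hence $\Omega$ coincides with that ball up to a null set.
\end{proof}

\section{Uniform fields in a piezoelectric medium}\label{sec:main}

\subsection{The main result}

Twenty crystallographic point groups admit a non-zero piezoelectric tensor
\cite{Nye}. For such a group $G$, we denote by $V_G$ the real vector space of
$G$-invariant triples $(C,e,\kappa)$, with no positivity condition. The media of
class $G$ form a non-empty open cone in $V_G$.

\begin{theorem}\label{main}
The weak Eshelby conjecture holds in each of the following cases.

{\rm(a)} The tensors $C$ and $\kappa$ are arbitrary, and $e$ lies outside the
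zero set of a non-zero polynomial that depends on $C$ and $\kappa$.

{\rm(b)} The group $G$ is any piezoelectric point group other than $422$, $6$ and
$622$, and the medium lies in $V_G$, outside the zero set of a non-zero
polynomial on $V_G$.

{\rm(c)} The medium is of class $6mm$. This includes every transversely isotropic
poled ceramic.
\end{theorem}

The exceptional sets in (a) and (b) are closed, have measure zero, and do not
depend on $\Omega$.

We begin the proof by translating the uniformity property into a statement about
multipliers. The symbol of (\ref{problem}) is the symmetric matrix
\[
M(\xi)=\begin{pmatrix}A(\xi)&b(\xi)\\ b(\xi)^\top&-k(\xi)\end{pmatrix},
\]
where
\[
A_{ik}(\xi)=C_{ijkl}\xi_j\xi_l,\qquad b_i(\xi)=e_{kij}\xi_k\xi_j,\qquad
k(\xi)=\xi\cdot\kappa\xi.
\]
The dot product is extended bilinearly to complex vectors. For real $\xi\ne0$,
\[
P(\xi):=-\det M(\xi)=\det A(\xi)\,\bigl(k(\xi)+b(\xi)\cdot A(\xi)^{-1}b(\xi)\bigr)>0.
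\]
The form $P$ has degree eight, and the cofactors of $M$ have degree six. Let $I$
be the ideal generated by the cofactors, and put $I_8=I\cap R_8$. We write
$N=M^{-1}$, with capital indices running from $1$ to $4$.

\begin{lemma}\label{reduction}
If $\Omega$ has the uniformity property, then $(g/P)[\chi]$ is constant in
$\Omega$ for every $g\in I_8$.
\end{lemma}

\begin{proof}
Put $v_{KL}^j=(\ii\xi_jN_{KL})[\chi]$. Up to constants, the solution
$U=(u,\varphi)$ of (\ref{problem}) is
\[
U_K=-\sigma^*_{ij}v_{Ki}^j-\mathsf D^*_jv_{K4}^j.
\]
A displacement with constant strain on a connected open set is affine, so $U$ is
affine in $\Omega$. The symmetric matrix $\sigma^*$ and the vector $\mathsf D^*$
are arbitrary. Hence, for each $K$, the functions $v_{K4}^j$ and
$s_{ij}:=v_{Ki}^j+v_{Kj}^i$ are affine in $\Omega$. From
$\partial_lv_{KL}^j=\partial_jv_{KL}^l$ we obtain
\[
2\partial_lv_{Ki}^j=\partial_ls_{ij}+\partial_js_{il}-\partial_is_{jl}.
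\]
Therefore all the functions $(\xi_j\xi_lN_{KL})[\chi]=-\partial_lv_{KL}^j$ are
constant in $\Omega$. Their multipliers span $\{g/P:g\in I_8\}$.
\end{proof}

Taking $m=f/P$ in Theorem \ref{rigidity}, we arrive at a criterion that involves
the medium alone.

\begin{corollary}\label{criterion}
The weak Eshelby conjecture holds if there is a non-zero real quartic form $f$
such that
\begin{equation}\label{condition}
f\ge0\ \text{ on }\R^3,\qquad fR_4\subset I_8.
\end{equation}
\end{corollary}

To verify (\ref{condition}) we study the common zeros of the cofactors in the
complex projective plane,
\[
Z:=\bigl\{[\xi]\in\PP^2:\rk M(\xi)\le2\bigr\}.
\]
We say that a form \emph{belongs to $I$ at a point} of $\PP^2$ if, in an affine
chart, it is a combination of the cofactors with rational coefficients that are
regular at that point. This is automatic outside $Z$. The next statement passes
from local to global membership in exactly the degree we need. It is proved in
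Appendix A.

\begin{proposition}\label{localglobal}
Suppose that $Z$ is finite. A form of degree eight that belongs to $I$ at every
point of $Z$ lies in $I_8$. In particular, $I_8=R_8$ if $Z$ is empty.
\end{proposition}

The set $Z$ has the following description.

\begin{lemma}\label{rank}
Let $\xi\in\C^3\setminus\{0\}$. Then $A(\xi)\ne0$, and $[\xi]\in Z$ if and only
if $b(\xi)=A(\xi)z$ for some $z\in\C^3$ and one of the following holds:

{\rm(i)} $\rk A(\xi)=1$;

{\rm(ii)} $\rk A(\xi)=2$ and $k(\xi)+z\cdot A(\xi)z=0$.
\end{lemma}

\begin{proof}
The symmetric part of $\xi\otimes\overline\xi$ is the non-zero real matrix
$\eta=\Re\xi\otimes\Re\xi+\Im\xi\otimes\Im\xi$. Thus
$\overline\xi\cdot A(\xi)\overline\xi=C\eta:\eta>0$, and $A(\xi)\ne0$.

If $b$ is not in the range of the symmetric matrix $A$, then the last column and
the last row of $M$ each raise the rank by one, so $\rk M=\rk A+2\ge3$. If
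$b=Az$, then $M$ is congruent to ${\rm diag}(A,-k-z\cdot Az)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We distinguish four cases.

\smallskip
{\it Case I: statement} (a). Fix $C$ and $\kappa$, let $e$ range over $\C^{18}$,
and consider the algebraic set
\[
W=\bigl\{([\xi],e)\in\PP^2\times\C^{18}:\rk M(\xi)\le2\bigr\}.
\]
The proof of Lemma \ref{rank} does not use that $e$ is real. Hence $W$ lies over
the curve $\{\det A=0\}$.

Fix a point $[\xi]$ of this curve. If $\rk A(\xi)=1$, the vectors $b$ allowed by
Lemma \ref{rank} form a line in $\C^3$. If $\rk A(\xi)=2$, they form a level set
of the non-degenerate quadratic form $Az\mapsto z\cdot Az$ on the two-dimensional
range of $A(\xi)$. In both cases they form a set of codimension two in $\C^3$.

The linear map $e\mapsto b(\xi)$ is onto $\C^3$. Indeed, the choice
$e_{kij}=a_ks_{ij}$, with $a\cdot\xi=1$ and $s$ symmetric, gives $b(\xi)=s\xi$.
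So each fibre of $W$ over the curve has dimension at most $16$, and
$\dim W\le17$. The projection of $W$ to $\C^{18}$ therefore lies in the zero set
of a non-zero polynomial, which cannot vanish identically on $\R^{18}$.

Outside this zero set $Z$ is empty. By Proposition \ref{localglobal}, condition
(\ref{condition}) holds with $f=(\xi\cdot\xi)^2$.

\smallskip
{\it Case II: statement} (b) {\it for subgroups of $\overline43m$ and of
$\overline6m2$.} Up to orientation, these are the fourteen groups
\[
1,\ 2,\ m,\ 222,\ mm2,\ \overline4,\ \overline42m,\ 3,\ 3m,\ 23,\ \overline43m
\qquad\text{and}\qquad 32,\ \overline6,\ \overline6m2.
\]
The space $I_8$ is spanned by sixty forms, the products of the ten cofactors
with the six quadratic monomials. Their coefficients are polynomials in
$(C,e,\kappa)$, and $\dim R_8=45$. Thus $I_8=R_8$ precisely when some minor of
order $45$ of a polynomial matrix is non-zero. It suffices to find one medium
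with $Z=\emptyset$ for each of the groups $\overline43m$ and $\overline6m2$.

Take $\kappa$ to be the identity and $C$ isotropic, with Lam\'e constants
$\lambda=0$ and $\mu=1$. Then
\[
A(\xi)=(\xi\cdot\xi)\,{\rm Id}+\xi\otimes\xi,\qquad \det A(\xi)=2(\xi\cdot\xi)^3.
\]
By Lemma \ref{rank}, a point of $Z$ satisfies
\begin{equation}\label{parallel}
\xi\cdot\xi=0,\qquad b(\xi)=t\xi\quad\text{for some }t\in\C.
\end{equation}
We choose $e_{kij}=\frac12\partial_i\partial_j\partial_kh$, where $h$ is a cubic
form invariant under the group, so that $b=\nabla h$.

For $\overline43m$ take $h=\xi_1\xi_2\xi_3$. Then (\ref{parallel}) gives
$h=t\xi_i^2$ for each $i$. Summing over $i$ shows that $h=0$, and so $t=0$. Now
$\nabla h=0$ forces two coordinates of $\xi$ to vanish, and $\xi\cdot\xi=0$
forces the third to vanish as well.

For $\overline6m2$ take $h=\xi_1^3/3-\xi_1\xi_2^2$, and put
$\zeta_\pm=\xi_1\pm\ii\xi_2$. Then (\ref{parallel}) becomes
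\[
\zeta_+\zeta_-+\xi_3^2=0,\qquad \zeta_-^2=t\zeta_+,\qquad
\zeta_+^2=t\zeta_-,\qquad t\xi_3=0.
\]
If $t=0$, these equations give $\xi=0$. If $t\ne0$, then $\xi_3=0$, so one of
$\zeta_\pm$ vanishes, and hence both do. Thus $Z=\emptyset$ in both examples.

\smallskip
{\it Case III: statement} (b) {\it for the groups $4$ and $4mm$.} Let the
fourfold axis be the third coordinate axis. Put $\xi^\pm=(1,\pm\ii,0)$, and let
$J$ be the ideal generated by $\zeta_+\zeta_-$ and $\xi_3^2$. Expanding in
monomials in $\zeta_+,\zeta_-,\xi_3$, we see that a form $g$ of degree at least
two lies in $J$ if and only if
\begin{equation}\label{jet}
g(\xi^\pm)=0,\qquad \partial_3g(\xi^\pm)=0.
\end{equation}
We show that $I_8=J_8:=J\cap R_8$ for generic media of these classes. Condition
(\ref{condition}) then holds with $f=(\xi\cdot\xi)^2$.

Suppose first that the upper left $2\times2$ block of $M$ is invertible at both
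points $\xi^\pm$. Near these points, row and column operations show that the
cofactors generate the same ideal as the four entries of the Schur complement of
this block. Up to a unit, these entries are the minors with rows $1,2,K$ and
columns $1,2,L$, where $K,L\in\{3,4\}$. These minors are sextic forms invariant
under the quarter-turn. They are therefore combinations of monomials
$\zeta_+^p\zeta_-^q\xi_3^r$ with $p+q+r=6$ and $p\equiv q\pmod4$. Such a monomial
lies in $J$, because $pq=0$ and $r\le1$ would give $|p-q|\in\{5,6\}$. Hence every
form in $I$ satisfies (\ref{jet}), and $I_8\subset J_8$.

Next we exhibit a medium of class $4mm$ for which the block is invertible and
$I_8=J_8$. Let $\kappa$ be the identity and $e_{kij}=\delta_{k3}\delta_{ij}$. Let
$C$ be the cubic tensor with $C_{1111}=3$, $C_{1122}=-1$ and $C_{1212}=1$, which
is positive definite. Then
\[
A={\rm diag}(q_1,q_2,q_3),\qquad q_i=\xi\cdot\xi+2\xi_i^2,\qquad b=\xi_3\,\xi.
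\]
At a point of $Z$ some $q_i$ vanishes, and $b_i=0$ whenever $q_i=0$. If two of
the $q_i$ vanish, the squares of the coordinates are proportional to $1,1,-4$ in
some order, and no $b_i$ vanishes. So exactly one $q_i$ vanishes, and Lemma
\ref{rank} requires
\begin{equation}\label{schur}
\xi_3\xi_i=0,\qquad \xi\cdot\xi+\sum_{j\ne i}\frac{\xi_3^2\xi_j^2}{q_j}=0.
\end{equation}
For $i=1$ the candidates are $(1,\pm\ii\sqrt3,0)$ and $(0,\pm\ii,1)$. The
left-hand side of the second equation in (\ref{schur}) equals $-2$ at the former
and $1$ at the latter, so they are not in $Z$. The case $i=2$ is symmetric. For
$i=3$ the only candidates are $\xi^\pm$.

At $\xi^\pm$ we have $q_1q_2=-4$, so the block is invertible. Its Schur
complement has among its entries $q_3=\zeta_+\zeta_-+3\xi_3^2$ and $b_3=\xi_3^2$,
and these generate $J$. Proposition \ref{localglobal} gives $J_8\subset I_8$.

The determinants of the block at $\xi^\pm$, and a minor of order $\dim J_8$ of
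the coefficient matrix from Case II, are thus non-zero polynomials on $V_G$ for
both groups. Wherever none of them vanishes, $I_8\subset J_8$ and
$\dim I_8\ge\dim J_8$, as required.

\smallskip
{\it Case IV: the group $6mm$.} This proves (c) and completes (b). Tensors of
order at most four that are invariant under $6mm$ are invariant under all
rotations about the third axis and all reflections in planes containing it. The
horizontally polarised shear mode therefore decouples:
\[
M(\xi)z=q(\xi)z,\qquad z=(-\xi_2,\xi_1,0,0)^\top,\qquad
q=C_{1212}(\xi_1^2+\xi_2^2)+C_{1313}\xi_3^2.
\]
Thus $z/q=Nz$. By Lemma \ref{reduction}, the functions $(\xi_i\xi_j/q)[\chi]$
are constant in $\Omega$ for $i=1,2$ and all $j$. Since $(q/q)[\chi]=1$ in
$\Omega$, the same holds for $i=j=3$. After a stretching of the coordinate axes,
this says that the Newtonian potential of $\Omega$ has constant Hessian in
$\Omega$. By Lemma \ref{newton} in Appendix B, $\Omega$ is an ellipsoid.

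The proof of Theorem \ref{main} is complete.

\subsection{What remains open}

For a given medium, the sufficient condition $(\xi\cdot\xi)^2R_4\subset I_8$ can
be tested by linear algebra. We make no claim about media that fail
(\ref{condition}) and are not of class $6mm$. Statement (a) need not apply within
the classes $422$, $6$ and $622$, since their piezoelectric tensors form proper
subspaces. Nor does the argument address the strong form of the conjecture, since
Lemma \ref{reduction} uses all nine loads.

\section{An inhomogeneity under remote loading}\label{sec:inhom}

In a composite, the inclusion is made of a second material and the load is
applied far away. Let the constitutive law be $\cL$ outside $\Omega$ and $\cL_1$
inside, both of the type described in Section \ref{setup}. For a constant remote
field $F_0=(\varepsilon_0,E_0)$, the total field is
\[
F=F_0+\bigl(\varepsilon(u),-\nabla\varphi\bigr),\qquad
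\nabla u,\nabla\varphi\in L^2(\R^3),
\]
and the corresponding stress and electric displacement are divergence-free. By
(\ref{coercive}), Korn's inequality and the Lax--Milgram lemma, $F$ exists, is
unique and depends linearly on $F_0$.

\begin{corollary}
Suppose that the surrounding medium is covered by Theorem \ref{main}, and that
$\cL-\cL_1$ is invertible. If $F$ is constant in $\Omega$ for every $F_0$, then
$\Omega$ is an ellipsoid.
\end{corollary}

\begin{proof}
Let $F_1$ be the value of $F$ in $\Omega$. Then $(u,\varphi)$ solves
(\ref{problem}) with $(\sigma^*,\mathsf D^*)=(\cL-\cL_1)F_1$. If $F_1=0$, this
solution is constant, and so $F_0=0$. Hence the linear map $F_0\mapsto F_1$ is
injective, and therefore onto. Every pair $(\sigma^*,\mathsf D^*)$ thus arises
from some remote field, so $\Omega$ has the uniformity property.
\end{proof}

\appendix

\section{Proof of Proposition \ref{localglobal}}

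We use the following facts about coherent sheaves on $\PP^2$; see
\cite[Chapter III]{Hartshorne}. One has $H^0(\cO(d))=R_d$ and $H^1(\cO(d))=0$ for
all $d$, and $H^2(\cO(d))=0$ for $d\ge-2$. A sheaf whose support has dimension
$r$ has no cohomology in degrees above $r$.

Since $P\ne0$, the matrix $M$ defines an exact sequence
\begin{equation}\label{resolution}
0\longrightarrow\cO(-2)^4\stackrel{M}{\longrightarrow}\cO^4
\longrightarrow\cF\longrightarrow0,
\end{equation}
in which $\cF$ is supported on the curve $\{P=0\}$. The long exact sequences show
that $H^1(\cF)=0$ and that $R_2^4\to H^0(\cF(2))$ is onto.

Tensoring (\ref{resolution}) with $\cF(2)$ gives an exact sequence
\[
\cF^4\longrightarrow\cF(2)^4\longrightarrow(\cF\otimes\cF)(2)\longrightarrow0.
\]
Let $\mathcal K$ be the image of the first map. The kernel of that map is
supported on a curve, so it has no $H^2$. Hence $H^1(\mathcal K)$ is a quotient
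of $H^1(\cF)^4=0$. It follows that the composite
\begin{equation}\label{onto1}
R_2^{16}\longrightarrow H^0(\cF(2))^4\longrightarrow
H^0\bigl((\cF\otimes\cF)(2)\bigr)
\end{equation}
is onto.

Let $\widetilde M$ be the matrix of cofactors. Let $\cI$ be the ideal sheaf that
they generate, and let $\mathcal P\subset\cI$ be the ideal sheaf generated by
$P$. Consider the map $\cO^4\otimes\cO^4\to(\cI/\mathcal P)(6)$ that sends
$a\otimes a'$ to $a\cdot\widetilde Ma'$. Since
$M\widetilde M=\widetilde MM=-P\,{\rm Id}$ and $M$ is symmetric, it vanishes when
either factor lies in the image of $M$. It therefore induces a surjection
\[
\pi:\cF\otimes\cF\longrightarrow(\cI/\mathcal P)(6).
\]

At a point outside $Z$, row and column operations over the local ring reduce $M$
to ${\rm diag}(1,1,1,P)$. The source and the target of $\pi$ are then both
locally isomorphic to $\cO/\mathcal P$. A surjective endomorphism of this module
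is multiplication by a unit, so $\pi$ is an isomorphism there. Thus $\ker\pi$ is
supported on the finite set $Z$, and $H^1((\ker\pi)(2))=0$. Consequently
\begin{equation}\label{onto2}
H^0\bigl((\cF\otimes\cF)(2)\bigr)\longrightarrow
H^0\bigl((\cI/\mathcal P)(8)\bigr)
\end{equation}
is onto.

Now let $g\in R_8$ belong to $I$ at every point of $Z$, so that
$g\in H^0(\cI(8))$. By (\ref{onto1}) and (\ref{onto2}) there are forms
$a_{KL}\in R_2$ such that $g-a_{KL}\widetilde M_{KL}$ is a section of
$\mathcal P(8)$, that is, a constant multiple of $P$. Since $P\in I_8$, we
conclude that $g\in I_8$.

\section{Sets with a quadratic Newtonian potential}

The following result goes back to \cite{Dive,Nikliborc}. We give a proof that
needs no regularity of the boundary. It measures the deviation from an ellipsoid
by means of chords, an idea also used in \cite{Mortazavi}.

\begin{lemma}\label{newton}
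Let $w(x)=-(4\pi)^{-1}\int_\Omega|x-y|^{-1}\dd y$. If $\nabla^2w$ is constant in
$\Omega$, then $\Omega$ is an ellipsoid.
\end{lemma}

\begin{proof}
Place the centroid of $\Omega$ at the origin, and let $B$ be the inverse of the
matrix $\int_\Omega x\otimes x\dd x$. The constant Hessian has trace one, so for
every unit vector $\theta$
\begin{equation}\label{virial}
\int_\Omega Bx\cdot\nabla w\dd x=1
=\int_\Omega\frac{(\theta\cdot Bx)^2}{\theta\cdot B\theta}\dd x.
\end{equation}
In polar coordinates about $x$,
\[
\nabla w(x)=\frac1{4\pi}\int_{S^2}\theta\,c_\theta(x)\dd\theta,\qquad
c_\theta(x):=\frac12\int_\R{\rm sign}(s)\,\chi(x-s\theta)\dd s.
\]
Write $x=y+t\theta$ with $\theta\cdot By=0$, so that
$\theta\cdot Bx=t\,\theta\cdot B\theta$. Averaging (\ref{virial}) over $\theta$
gives
\begin{equation}\label{chords}
\int_{S^2}(\theta\cdot B\theta)\int_\Omega t\,(t-c_\theta)\dd x\dd\theta=0.
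\end{equation}

On a fixed line put $S=\{t:y+t\theta\in\Omega\}$ and
$c(t)=c_\theta(y+t\theta)$. Then $c'$ is the indicator function of $S$,
$|c|\le|S|/2$ and $\int_Sc\dd t=0$. Both $c$ and $t-c$ are non-decreasing, so
Chebyshev's integral inequality gives $\int_Sc\,(t-c)\dd t\ge0$. Hence
\[
\int_St\,(t-c)\dd t\ge\int_S(t-c)^2\dd t.
\]
By (\ref{chords}), on almost every line $t=c(t)$ almost everywhere in $S$. This
forces $S=(-|S|/2,|S|/2)$ up to a null set.

So, for almost every $\theta$, the function $\chi$ is invariant under the
reflection $y+t\theta\mapsto y-t\theta$. By continuity in $L^1$ this holds for
all $\theta$. These reflections generate the orthogonal group of the form
$x\cdot Bx$, and therefore $\chi$ is a function of $x\cdot Bx$. Since almost all
its sections by lines are intervals, $\Omega$ is an ellipsoid.
\end{proof}

\end{document}
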